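\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\af}{af}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{An $F$-isomorphism form of May's nilpotence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
May conjectured, and Mathew, Naumann and Noel proved, that the kernel of the integral Hurewicz map of an $H_\infty$-ring spectrum consists of nilpotent elements. We determine the image of this map up to powers, and so strengthen their theorem to an $F$-isomorphism. In particular, a torsion homology class has a spherical power as soon as its reductions are primitive for the Steenrod algebra. The proof combines estimates for the Adams filtration of power operations with an $F$-isomorphism form of the nilpotence theorem for homotopy commutative ring spectra. Applications concern the zero line of the Adams spectral sequence and product decompositions of ring spectra.
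\end{abstract}

\maketitle

\section{Introduction}

Homology is the first approximation to stable homotopy, and one judges it by asking what the Hurewicz homomorphism kills and what it hits. For ring spectra it is natural to ask both questions up to nilpotence, as Quillen did for group cohomology \cite{Qui71b}. The first question has a celebrated history. Nishida showed that the positive stable stems are nil \cite{Nis73}, and Devinatz, Hopkins and Smith showed that complex bordism detects nilpotence in every ring spectrum \cite{DHS88}. May conjectured that integral homology suffices for $H_\infty$-ring spectra \cite[Ch.~II]{BMMS86}. This was proved by Mathew, Naumann and Noel \cite{MNN15}, who attribute the result originally to Hopkins. In this paper we answer the second question for the same class of ring spectra.

Call a homology class \emph{spherical} if it lies in the Hurewicz image, and call a mod $p$ class \emph{primitive} if every Steenrod operation of positive degree annihilates it. A map of graded-commutative rings is an \emph{$F$-isomorphism} if each homogeneous element of its kernel is nilpotent and each homogeneous element of its target has a power in its image.

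\begin{thmA}\label{thm:main}
Let $R$ be an $H_\infty$-ring spectrum. Let $\cP_*(R)\subseteq H_*(R;\bZ)$ be the graded subring of classes $y$ such that
\begin{enumerate}
\item\label{it:prim} the reduction of $y$ modulo each prime is primitive, and
\item\label{it:int} the image of $y$ under $H_*(R;\bZ)\to\pi_*R\otimes\bQ\to MU_*(R)\otimes\bQ$ lifts to $MU_*(R)$.
\end{enumerate}
Then the Hurewicz homomorphism $\pi_*R\to\cP_*(R)$ is an $F$-isomorphism.
\end{thmA}

There is no connectivity or finiteness hypothesis. The assertion about the kernel is the theorem of \cite{MNN15}, which we use. What is new is that the two evident necessary conditions for a class to be spherical become sufficient after raising it to a power. May's conjecture is a statement about torsion, and for torsion classes condition \eqref{it:int} is automatic. So ordinary homology alone gives the answer:

\begin{corA}\label{cor:torsion}
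Let $R$ be an $H_\infty$-ring spectrum and let $y\in H_*(R;\bZ)$ be a homogeneous torsion class. Some power of $y$ is spherical if and only if some power of $y$ has primitive reduction modulo every prime.
\end{corA}

On the way we prove the corresponding strengthening of the nilpotence theorem, for which power operations are not needed.

\begin{thmA}\label{thm:MU}
For every homotopy commutative ring spectrum $R$, the Hurewicz homomorphism from $\pi_*R$ to the ring of $MU_*MU$-comodule primitives in $MU_*(R)$ is an $F$-isomorphism.
\end{thmA}

The extensions of \cite{MNN15} known to us all concern the kernel. Hahn showed that a $K(n)$-acyclic $H_\infty$-ring spectrum is $K(n+1)$-acyclic \cite{Hah16}, and studied the failure of May's conjecture for $E_n$-rings \cite{Hah17}. Carmeli, Schlank and Yanovski derived the conjecture from higher semiadditivity \cite{CSY22}. As for the image, $F$-isomorphisms follow from the Leibniz rule when an Adams spectral sequence has a horizontal vanishing line, as it does in the $E(n)$-local category; see \cite{Mat17} for such vanishing lines and \cite{HS98} for the analogous result on self maps of finite complexes. The difficulty in Theorems \ref{thm:main} and \ref{thm:MU} is that no such line is available, so that a priori every power of a class might support a differential.

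In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:MU} and a statement about $E_\infty$-$MU$-algebras (Theorem \ref{thm:split}). That statement is proved in Section \ref{sec:power}, by estimating the Adams filtration of power operations. One step there (Lemma \ref{lem:theta}) is a filtered version of the central argument of \cite{MNN15}, and the induction on height that uses it is modelled on \cite{Hah16}. Section \ref{sec:MU} proves Theorem \ref{thm:MU}. It borrows from Burklund \cite{Bur22} the idea of comparing the cells of an $E_n$-quotient with a vanishing line in synthetic spectra. Section \ref{sec:apps} contains:
\begin{enumerate}
\item permanent cycles on the zero line of the Adams spectral sequence (Proposition \ref{prop:charp});
\item a splitting theorem for $H_\infty$-ring spectra (Proposition \ref{prop:idem});
\item examples showing that condition \eqref{it:int} cannot be dropped, and that Corollary \ref{cor:torsion} fails for $E_n$-rings for every finite $n$ (Examples \ref{ex:MU} and \ref{ex:En}).
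\end{enumerate}
An appendix supplies a proof of a theorem of J.~Smith in the form needed in Section \ref{sec:MU}.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We fix a prime $p$ and work $p$-locally, except where we pass from local to global statements. We write $H=H\bF_p$, $\wedge$ for the smash product of spectra, and $\otimes$ for the smash product over $MU$. Put
\[
g(z)=[p](z)/z=\sum_{i\geq0}c_iz^i\in MU_*[[z]],\qquad v_i=c_{p^i-1}.
\]
Then $v_0=p$, the elements $v_1,v_2,\dots$ belong to a system of polynomial generators of $MU_*$, and $c_i\in(v_0,\dots,v_{h-1})$ for $i<p^h-1$. By $MU/(x_1,\dots,x_r)$ we mean the tensor product of the cofibers $MU/x_i$. It admits the structure of an $E_1$-$MU$-algebra \cite{HW18}. We set $T_m=MU/(v_0,\dots,v_m)$.

We recall some standard facts about Adams towers; see \cite[\S2]{Mat17} and \cite[Ch.~2]{Rav86}. They hold in spectra and in $MU$-modules, and for the moment $\one$ and $\otimes$ denote the unit and product of either category. For an $E_1$-algebra $T$, let $\bar T$ be the fiber of $\one\to T$. Put $F^s=F_T^s=\bar T^{\otimes s}$, with $F^s=\one$ for $s\leq0$. Then $\one/F^s\simeq\Tot^{s-1}T^{\otimes(\bullet+1)}$. The two maps $\bar T\otimes\bar T\to\bar T$ are homotopic over $\one$, so it does not matter which factor is used to define $F^{s+1}\to F^s$.

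An object $N$ has \emph{exponent $\leq a$} if $F^a\otimes N\to N$ is null. This holds if $N$ has a filtration with $a$ layers, each a $T$-module. The objects of finite exponent are called \emph{$T$-nilpotent}, and they form the thick $\otimes$-ideal generated by $T$. A class in $\pi_*(T\otimes R)$ is \emph{primitive} if its two images in $\pi_*(T\otimes T\otimes R)$ agree, or equivalently if it lifts to $\one/F^2\otimes R$.

The convolution of two towers is $(F_1*F_2)^s=\colim_{i+l\geq s}F_1^i\otimes F_2^l$. The tower $F*F$ is again a $T$-Adams resolution of $\one$, so it maps to $F$. This makes the Adams spectral sequence of a homotopy commutative algebra multiplicative, and graded-commutative from $E_2$ on.

\begin{lemma}\label{lem:leibniz}
Suppose that $p=0$ in $\pi_0T$, or that the unit of $T$ has a retraction rationally. Let $R$ be a homotopy commutative algebra and $y\in\pi_*(T\otimes R)$ a primitive class of even degree. For each $q$, the class $y^{p^i}$ lifts to $\one/F^q\otimes R$ when $i$ is large. If $\one$ is $T$-nilpotent, then $y^{p^i}$ comes from $\pi_*R$ when $i$ is large.
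\end{lemma}

\begin{proof}
Under either hypothesis the $E_2$-term is $p$-power torsion in positive filtration. Since $d_r(x^{p^i})=p^ix^{p^i-1}d_r(x)$ for $x$ of even degree, a $p$-power of $y$ survives to any given page. If $F^a\to\one$ is null, a class which lifts to $\one/F^{a+1}\otimes R$ has zero boundary in $F^1\otimes R$.
\end{proof}

\begin{lemma}\label{lem:range}
If $J$ is a finite spectrum and $J\to S$ becomes null in $H$, then it becomes null in $T_m$ for all large $m$.
\end{lemma}

\begin{proof}
The spectrum $T_m$ is a wedge of suspensions of $BP/(v_0,\dots,v_m)$, with the unit in the bottom summand. The map $BP/(v_0,\dots,v_m)\to H$ is $(2p^{m+1}-2)$-connected.
\end{proof}

We shall also use the following consequence of the binomial theorem, valid in any commutative ring:
\begin{equation}\label{eq:frob}
\text{if $a-b$ is nilpotent and $p$-power torsion, then $a^{p^i}=b^{p^i}$ for large $i$.}
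\end{equation}

The main input from power operations is the next theorem, proved in Section \ref{sec:power}.

\begin{thm}\label{thm:split}
Let $B$ be an $E_\infty$-$MU$-algebra such that $p^k\in p^{k+1}H_0(B;\bZ)$ for some $k$. For every sufficiently large $m$ there are an integer $j\geq1$ and an $MU$-module map
\[
e\colon MU/(v_0^j,\dots,v_m^j)\longrightarrow B
\]
such that the mod $p$ Hurewicz image of $e(1)$ is $1$.
\end{thm}

It allows us to lift torsion classes as far as complex bordism.

\begin{prop}\label{prop:lift}
Let $R$ be a $p$-local $H_\infty$-ring spectrum. Let $t\in H_*(R;\bZ)$ be a torsion class of even degree whose mod $p$ reduction $\bar t$ is primitive. For large $i$, the image of $t^{p^i}$ in $H_*(MU\wedge R;\bZ)$ is spherical.
\end{prop}

\begin{proof}
The class $t$, a relation $p^kt=0$, and the primitivity of $\bar t$ are all defined on some finite spectrum mapping to $R$. The free $E_\infty$-ring on that spectrum admits an $H_\infty$-map to $R$. We may therefore assume that $R$ is $E_\infty$. Put $B=MU\wedge R$ and $\bH=H\wedge MU$, so that $\bH\otimes B=H\wedge B$.

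\emph{Step 1: a lift to $T_m$.} The class $\bar t$ lifts to $(S/\bar H^{\wedge2})\wedge R$, hence to $(S/J^{\wedge2})\wedge R$ for some finite $J\to\bar H$. By Lemma \ref{lem:range} there is a unital map $S/J\to T:=T_m$ for some $m$. Let $u\in\pi_*(T\otimes B)=\pi_*(T\wedge R)$ be the resulting class. It is primitive for the $MU$-algebra $T$, because $S/J^{\wedge2}$ maps to $MU/F_T^2$. Moreover, $S/J^{\wedge2}$ maps to $S/(\bar H\wedge J)$, which is the pullback of $H\to H\wedge S/J\leftarrow S/J$. Hence
\begin{equation}\label{eq:ut}
\text{$u$ and $\bar t$ have the same image in $\pi_*(\bH\otimes T\otimes B)$.}
\end{equation}
Note that $\bH\otimes T$ is a finite free $\bH$-module containing $\bH$ as a summand.

\emph{Step 2: inverting $u$.} Let $C$ be the cofiber of right multiplication by $u$ on $T\otimes B$. It is a compact $B$-module. Let $B\to B'$ be the finite localization away from $C$ \cite{Mil92}. Thus $B'$ is an $E_\infty$-$B$-algebra, and a $B$-module $U$ satisfies $U\simeq B'\otimes_BU$ if and only if $C\otimes_BU=0$. By \eqref{eq:ut}, $\bH\otimes C$ is a nonempty sum of shifts of $(H\wedge B)/\bar t$. So $\bar t$ acts invertibly on $H\wedge B'$ and $(H\wedge B)[\bar t^{-1}]$ is local. Therefore
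\begin{equation}\label{eq:Bprime}
H_*(B';\bF_p)=H_*(B;\bF_p)[\bar t^{-1}].
\end{equation}
It follows that $t$ acts invertibly on $(H\bZ\wedge B')/p^{k+1}$. Since $p^kt=0$, we get $p^k\in p^{k+1}H_0(B';\bZ)$. Theorem \ref{thm:split} now gives $m'\geq m$, a quotient $K=MU/(v_0^j,\dots,v_{m'}^j)$ and a map $e\colon K\to B'$. We regard $e$ as an element of $\pi_0(N\otimes B')$, where $N$ is the dual of $K$.

\emph{Step 3: clearing denominators.} The module $N$ is $T$-nilpotent, say of exponent $\leq a$. Put $Q=MU/F^a_T$, and choose a retraction $Q\otimes N\to N$ of the unit. By Lemma \ref{lem:leibniz}, there is a power $l$ of $p$ such that $u^l$ lifts to $MU/F_T^{a+1}\otimes B$. Now $MU/F_T^{a+1}$ is the pullback of $T\to T\otimes Q\leftarrow Q$. So there is a class in $\pi_*(Q\otimes B)$ which agrees with $u^l$ in $T\otimes Q\otimes B$. Through the retraction it defines a $B$-linear self map $\psi$ of $N\otimes B$ such that $T\otimes\psi$ is right multiplication by $u^l$. By \eqref{eq:ut}, $\psi$ induces multiplication by $\bar t^{\,l}$ in mod $p$ homology.

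The telescope of $\psi$ is annihilated by $C$, so it is local. The cofiber of $\psi$ is $T$-nilpotent, so it lies in the thick $\otimes$-ideal generated by its tensor product with $T$, and hence in the one generated by $C$. Thus it is annihilated by $B'$. Consequently the telescope of $\psi$ is $N\otimes B'$.

It follows that $\psi^re$ comes from $\pi_*(N\otimes B)$ for large $r$. Evaluating a preimage on the unit of $K$ gives an element $x\in\pi_*B$ with $p^jx=0$, whose Hurewicz image in $H_*(B';\bF_p)$ is $\bar t^{\,lr}$. By \eqref{eq:Bprime}, after applying $\psi$ several more times we may assume that this equality holds in $H_*(B;\bF_p)$ and that $r$ is a power of $p$. The integral Hurewicz image of $x$ then differs from $t^{lr}$ by a torsion class divisible by $p$. Such a class is nilpotent, and \eqref{eq:frob} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
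Spherical classes satisfy \eqref{it:prim} and \eqref{it:int}, and the kernel is nil by \cite{MNN15}. Let $y\in\cP_*(R)$ be homogeneous. After squaring, we may assume that it has even degree. The fiber of $S\to H\bZ$ is rationally trivial, so the obstruction to $y$ being spherical has finite order. Hence $y$ is spherical at all but finitely many primes. Membership in a subgroup can be tested one prime at a time, so we may assume that $R$ is $p$-local.

Let $B=MU\wedge R$, and let $h$ denote integral Hurewicz maps. We regard $H_*(R;\bZ)$ as a subring of $H_*(B;\bZ)$. By \eqref{it:int} there is $x\in\pi_*B$ such that $t=y-h(x)$ is torsion, say $p^kt=0$. By \eqref{it:prim} the reduction of $t$ is primitive. Apply Proposition \ref{prop:lift} to the $H_\infty$-ring spectrum $B$ and compose with the multiplication $MU\wedge B\to B$. We find that $t^{p^{i_0}}\in h(\pi_*B)$ for some $i_0$. In the expansion
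\[
y^{p^i}=\sum_l\binom{p^i}{l}h(x)^{p^i-l}\,t^l,
\]
a term with $l>0$ vanishes unless $p^{i-k+1}$ divides $l$. So $y^{p^i}=h(x')$ for some large $i$ and some $x'\in\pi_*B$.

Since $y$ comes from $R$, the two images of $x'$ in $\pi_*(MU\wedge MU\wedge R)$ have the same integral Hurewicz image. Their difference is therefore torsion, and it is nilpotent by \cite{MNN15}. By \eqref{eq:frob}, a power of $x'$ is primitive in $MU_*(R)$. By Theorem \ref{thm:MU}, a further power comes from $\pi_*R$. The Hurewicz image of that homotopy class is a power of $y$.
\end{proof}

\section{Power operations and Adams filtration}\label{sec:power}

In this section we prove Theorem \ref{thm:split}. Throughout, $B$ is an $E_\infty$-$MU$-algebra and $T$ is an $E_1$-$MU$-algebra with Adams tower $F^\bullet$. For homogeneous $x\in MU_*$, let $\af(x)=\af_T(x)$ be the supremum of the $s$ such that the image of $x$ in $\pi_*B$ lifts to $F^s\otimes B$. This is superadditive on products, so
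\[
\rho(x)=\rho_T(x)=\lim_j\af(x^j)/j=\sup_j\af(x^j)/j\in[0,\infty]
\]
exists. The elements with $\rho=\infty$ form a homogeneous ideal. Our aim is to show that, under the hypothesis of Theorem \ref{thm:split}, $\rho_{T_m}(v_i)=\infty$ for $0\leq i\leq m$ and large $m$.

The motivation is geometric. The hypothesis excludes formal groups over valuation rings for which $p$ divides every $v_i$. Power operations replace a formal group by an isogenous one, and isogenies move it towards the excluded region, much as in the construction of the Gross--Hopkins fundamental domain \cite{HG94}. The proof itself uses only estimates on $\af$.

\subsection{Dividing power series}
Put
\[
\Gamma^s=\pi_*(F^s\otimes B),\qquad M^s=\pi_*(MU/F^s\otimes B)\qquad(s\in\bZ).
\]
Concatenation of tensor factors makes $\Gamma=\bigoplus\Gamma^s$ a graded ring and $M=\bigoplus M^s$ a graded $\Gamma$-module. The maps of the tower are given by multiplication by a central element $\tau\in\Gamma^{-1}$. As any factor of $F^s$ may be used to define $\tau$, commutators of even elements of $\Gamma$ are killed by $\tau$. Observe that
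\begin{equation}\label{eq:kill}
\text{$\Gamma^a\cdot M^s$ maps to zero in $M^q$ whenever $q\leq\min(a,a+s)$.}
\end{equation}

Call $\alpha>0$ a \emph{rate} for $x$ if $\af(x^j)\geq\alpha j$ for some $j\geq1$. Every positive $\alpha<\rho(x)$ is a rate. Suppose given finitely many elements $x_i$ with rates $\alpha_i$. For real $a$, let $\cR^a\subseteq MU_*$ be the ideal generated by the monomials $\prod x_i^{b_i}$ with $\sum\alpha_ib_i\geq a$. Then $\cR^a\cR^b\subseteq\cR^{a+b}$.

\begin{lemma}\label{lem:rees}
There are an integer $C\geq0$ and $MU_*$-linear maps $\lambda_a\colon\cR^a\to\Gamma^{a-C}$, for $a\in\bZ$, such that $\lambda_a(r)$ maps to $r$ in $\pi_*B$ and $\tau\lambda_{a+1}=\lambda_a$ on $\cR^{a+1}$. In particular $\af(r)\geq a-C$ for $r\in\cR^a$.
\end{lemma}

\begin{proof}
Replacing the $x_i$ by fixed powers shrinks $\cR^\bullet$ by at most a bounded shift. So we may assume that the $\alpha_i$ are integers with $\af(x_i)\geq\alpha_i$. A choice of lifts of the $x_i$ gives a ring map
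\[
\Lambda=MU_*[\tau,\xi_i]/(\tau^{\alpha_i}\xi_i-x_i)\longrightarrow\Gamma/\ker\tau .
\]
The quotient of $\Lambda$ by its $\tau$-power torsion is the Rees ring $\bigoplus_a\cR^a\tau^{-a}$. Since $\Lambda$ is a polynomial ring over a Noetherian ring containing $\tau$, this torsion is killed by a single power $\tau^{C-1}$. Multiplying by $\tau^C$ therefore gives a well-defined map from the Rees ring to $\Gamma$.
\end{proof}

Fix $\eta>0$. All power series below are homogeneous. We say that $\Theta=\sum\Theta_iz^i\in MU_*[[z]]$ has \emph{weight $\geq a$} if $\Theta_i\in\cR^{a-\eta i}$ for all $i$. Weights add under multiplication. We say that $f\in MU_*[[z]]$ is \emph{divisible by $G\in MU_*[[z]]$ to precision $\sigma$} if there are elements $y_l\in M^{\lfloor\sigma-\eta l\rfloor}$ with
\begin{equation}\label{eq:prec}
f_i\cdot1=\sum_{l\leq i}G_{i-l}\,y_l\quad\text{in }M^{\lfloor\sigma-\eta i\rfloor}\quad\text{for all }i\geq0.
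\end{equation}
This property persists when $\eta$ is increased or $\sigma$ is decreased. We write $[z^N]$ for the coefficient of $z^N$.

\begin{lemma}\label{lem:pair}
Let $f$ be divisible by $G$ to precision $\sigma\geq0$. Suppose that $\Theta$ has weight $\geq a$ and that $\Theta G\equiv\Psi\pmod{z^{N+1}}$ for some $\Psi$ of weight $\geq a+\sigma$. Then
\[
\af\big([z^N]\,\Theta f\big)\geq a+\sigma-\eta N-C-2,
\]
where $C$ is the constant of Lemma \ref{lem:rees}.
\end{lemma}

\begin{proof}
Put $a_i=\lfloor a-\eta i\rfloor$ and $q=\lfloor a+\sigma-\eta N\rfloor-C-1$. Multiply the $i$th equation \eqref{eq:prec} by $\lambda_{a_{N-i}}(\Theta_{N-i})$, map the result to $M^q$, and sum over $0\leq i\leq N$. The left side becomes $([z^N]\Theta f)\cdot1$. By the linearity and compatibility of the maps $\lambda$, the right side becomes the image of $\sum_l\lambda_{a_{N-l}}(\Psi_{N-l})\,y_l$. Since $\Psi_{N-l}\in\cR^{a+\sigma-\eta(N-l)}$, each $\lambda_{a_{N-l}}(\Psi_{N-l})$ comes from some $\Gamma^b$ with $b\geq q$. So the right side is zero by \eqref{eq:kill}.
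\end{proof}

\subsection{The total power operation}
We use the cyclic power operation
\[
P\colon MU_{2t}\longrightarrow MU^{-2pt}(BC_p),\qquad MU^*(BC_p)=MU_*[[z]]/(zg),
\]
of \cite{Qui71a}, and we write $P(x)$ also for a representing power series. The operation is multiplicative, $P(x)\equiv x^p\pmod z$, and the transfer of $1$ is $g$. Decomposing the $C_p$-set $\{1,\dots,b\}^p$ into orbits gives
\begin{equation}\label{eq:Pint}
P(b)=b+\frac{b^p-b}{p}\,g\qquad(b\in\mathbb{N}).
\end{equation}
Call a pair $(\gamma,\eta)$ with $\gamma>1$ \emph{admissible} for $T$ if, whenever $\af(x)\geq s\geq1$, the series $P(x)$ is divisible by $zg$ to precision $\gamma s-2$, with respect to this $\eta$.

\begin{prop}\label{prop:power}
\begin{enumerate}
\item\label{it:E1} The pair $(p,2)$ is admissible for every $T$.
\item\label{it:Einf} If $T$ is an $E_\infty$-$MU$-algebra, then $(1+(p-1)\eta/2,\ \eta)$ is admissible for every $\eta\in(0,2]$.
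\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in MU_{2t}$ have $\af(x)\geq s$, and put $w=s+2t$. Let $X=T^{\otimes(\bullet+1)}\otimes B$, and let $X_{\geq w}$ and $X_{<w}$ be its levelwise Postnikov truncations. For a cosimplicial module $Y$, write $\Fil^sY$ for the fiber of $\Tot Y\to\Tot^{s-1}Y$. The image of $x$ in $\Tot X$ lifts to $\Fil^sX$. It lifts further to $\Fil^sX_{\geq w}$, because $\Fil^sX_{<w}$ has no homotopy in degrees $\geq2t$. Put $s'=0$ in case \eqref{it:E1} and $s'=s$ in case \eqref{it:Einf}, and let $Q$ be the cofiber of $\Fil^{s'}X_{\geq pw}\to\Tot X$. We claim that $P(x)$ maps to zero in $Q^*(BC_p)$.

In case \eqref{it:Einf}, multiplication is a $C_p$-equivariant cosimplicial map $(X_{\geq w})^{\otimes p}\to X_{\geq pw}$. The $p$th power of our lift of $x$ is thus a lift of $P(x)$ to $(\Tot X_{\geq pw})^*(BC_p)$. Its image in $(\Tot^{s-1}X_{\geq pw})^*(BC_p)$ is the $p$th power of a null class. This proves the claim.

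In case \eqref{it:E1} we have $Q=\Tot X_{<pw}$. Let $T'=T^{\otimes p}$ with its $C_p$-action, let $T''=T\otimes T'$, and form $X'$ and $X''$ from these algebras as $X$ was formed from $T$. Multiplication on $B$ gives an equivariant map $(X_{\geq w})^{\otimes p}\to X'_{\geq pw}$. So $P(x)$ vanishes in Borel cohomology with coefficients in $\Tot X'_{<pw}$. The algebras $T$, $T'$, $T''$ admit unital module maps to one another. Hence they have the same injectives, and the equivariant maps $X\to X''\leftarrow X'$ induce isomorphisms of Adams $E_2$-terms. They therefore induce equivalences on $\Tot(-)_{<pw}$. These are equivalences under $B$, and $C_p$ acts trivially on $X$. The claim follows.

By the Gysin sequence of $BC_p\to\mathbb{CP}^\infty$, we get $P(x)=zg\sum_ly_lz^l$ in $(\pi_*Q)[[z]]$, with $y_l\in\pi_{2pt+2l+2}Q$. For $\sigma\leq s'$, the module $Q$ maps to $\Tot^{\sigma-1}X=MU/F^\sigma\otimes B$. For $\sigma>s'$ it maps to the cofiber of
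\[
\Fil^{s'}X_{\geq pw}/\Fil^\sigma X_{\geq pw}\longrightarrow\Tot^{\sigma-1}X,
\]
and the source here is $(pw-\sigma+1)$-connective. We thus have maps $\pi_uQ\to M^\sigma$ for $\sigma\leq\max(s',pw-u)$, compatible with $\tau$ and with the action of $MU_*$. So $y_l$ has an image in $M^\sigma$ for $\sigma\leq\max(s',ps-2l-2)$, and the equation for the coefficient of $z^i$ holds in $M^\sigma$ for $\sigma\leq\max(s',ps-2i-2)$. This proves \eqref{it:E1}. For \eqref{it:Einf}, note that
\[
\max(s,\,ps-2l-2)\geq(1-\tfrac\eta2)s+\tfrac\eta2(ps-2l-2)\geq\big(1+(p-1)\tfrac\eta2\big)s-2-\eta l.\qedhere
\]
\end{proof}

\subsection{The powers of $p$}
We first show that no coefficient of $g$ has a much smaller growth rate than $p$, once a power of $p$ is allowed as a common factor.

\begin{lemma}\label{lem:isogeny}
Let $(\gamma,\eta)$ be admissible, suppose that $\rho=\rho(p)$ satisfies $0<\rho<\infty$, and let $A$ be a positive integer with $A\gamma>A+1$. Then
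\[
\rho(p^Ac_i)+\eta i\geq(A+1)\rho\qquad\text{for all }i\geq0.
\]
\end{lemma}

\begin{proof}
Put $x_i=p^Ac_i$ and $\mu_i=\rho(x_i)+\eta i$. Then $\mu_0=(A+1)\rho$ and $\mu_i\to\infty$. Suppose that some $\mu_i$ is less than $\mu_0$. After increasing $\eta$ slightly, we may assume that there are $d\geq1$ and $\delta>0$ with $\mu_i>\mu_d+\delta$ for all $i\neq d$. In particular
\begin{equation}\label{eq:small}
\rho(x_d)<(A+1)\rho.
\end{equation}
Apply the spectral radius formula \cite[Thm.~1.3.1]{Ber90} to the seminorm $2^{-\af}$ on $MU_*$, extended to inhomogeneous elements by taking the maximum over components. It gives a valuation $\nu\colon MU_*\to[0,\infty]$ with $\nu\geq\af$ and $\nu(x_d)=\rho(x_d)$. Since $\nu$ is multiplicative, $\nu(x)\geq\rho(x)$ for every homogeneous $x$.

Fix a small $\epsilon>0$. Define $\cR^\bullet$ by giving $x_d$ the rate $\rho(x_d)-\epsilon$, and giving $x_i$ the rate $\mu_d+\delta-\eta i$ for the finitely many $i\neq d$ for which this number is positive. Write $G=p^Ag=G_1+G_0$ with $G_1=x_dz^d$. Then $G_1$ has weight $\geq w:=\mu_d-\epsilon$, and $G_0$ has weight $\geq w+\delta$.

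Let $j$ be large and put $\sigma=\gamma\af(p^j)-2$. By admissibility and \eqref{eq:Pint}, $p^j$ is divisible by $g$ to precision $\sigma$. So $p^{j+A}$ is divisible by $G$ to precision $\sigma$. Put
\[
r=\lceil\sigma/\delta\rceil,\qquad N=d(r-1),\qquad\Theta=\sum_{b=0}^{r-1}G_1^{\,r-1-b}(-G_0)^b.
\]
Then $\Theta$ has weight $\geq(r-1)w$, and $\Theta G=G_1^r-(-G_0)^r$. The first term is divisible by $z^{N+1}$, and the second has weight $\geq(r-1)w+\sigma$. Lemma \ref{lem:pair} gives
\[
\af(p^{j+A}\Theta_N)\geq(r-1)(\rho(x_d)-\epsilon)+\sigma-C-2,
\]
with $C$ independent of $j$. The summand $b=0$ contributes $x_d^{r-1}$ to $\Theta_N$. The contribution of any other summand has valuation at least $(r-1)\rho(x_d)+b\delta$. Hence $\nu(\Theta_N)=(r-1)\rho(x_d)$, and
\[
(j+A)\,\nu(p)\geq\sigma-(r-1)\epsilon-C-2 .
\]
Dividing by $j$ and letting $j\to\infty$ gives $\nu(p)\geq\gamma\rho(1-\epsilon/\delta)$. Thus $\nu(p)\geq\gamma\rho$, and so $\rho(x_d)=\nu(x_d)\geq A\gamma\rho>(A+1)\rho$. This contradicts \eqref{eq:small}.
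\end{proof}

\begin{prop}\label{prop:gap}
Suppose that $p^k\in p^{k+1}H_0(B;\bZ)$. There is a constant $\kappa$, depending only on $B$, such that for every $T$ and every pair $(\gamma,\eta)$ admissible for $T$,
\[
\rho_T(p)\leq\kappa\eta\qquad\text{or}\qquad\rho_T(p)=\infty.
\]
\end{prop}

\begin{proof}
For $i,D\geq1$, let $L_i^D$ be the $MU$-module with generators $e_0,\dots,e_D$, where $|e_b|=b|v_i|$, and with a cell attached along each $pe_{b+1}-v_ie_b$. We regard $e_0$ as its unit. Its homotopy is concentrated in even degrees. The assignment $e_b\otimes e_{b'}\mapsto e_{b+b'}$ extends to a map
\begin{equation}\label{eq:Lmult}
L_i^D\otimes L_i^{D'}\longrightarrow L_i^{D+D'},
\end{equation}
since the relations hold in the target and the remaining obstructions lie in odd degrees. Put $L^{n,D}=L_1^D\otimes\dots\otimes L_n^D$.

In $H_*(MU;\bZ)$ each $v_i$ with $i\geq1$ is divisible by $p$, and $v_i/p$ is a polynomial generator. Thus $H_*(MU;\bZ)=MU_*[s_1,s_2,\dots]/(ps_i-v_i)$, and $e_b\mapsto s_i^b$ induces an equivalence $\colim_{n,D}L^{n,D}\simeq H\bZ\wedge MU$. The hypothesis therefore gives $n$, $D$ and an element $\omega$ with $p^k=p^{k+1}\omega$ in $\pi_0(L^{n,D}\otimes B)$. Taking tensor powers and using \eqref{eq:Lmult}, we get
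\begin{equation}\label{eq:witness}
p^k\in p^{k+j}\,\pi_0(L^{n,Dj}\otimes B)\qquad\text{for all }j\geq1.
\end{equation}

We show that $\kappa=nDp^n$ works. Suppose that $0<\rho=\rho_T(p)<\infty$, choose $A$ as in Lemma \ref{lem:isogeny}, and put $\alpha=(A+1)\rho-\eta p^n$. If $\alpha\leq0$ we are done. Otherwise, by that lemma, $\alpha$ is a rate for each of $p^{A+1},p^Av_1,\dots,p^Av_n$. Form $\cR^\bullet$ from these elements, and put $a=\lfloor\alpha Dj\rfloor$. By the linearity in Lemma \ref{lem:rees}, the assignment
\[
e_b\longmapsto\lambda_a\big((p^{A+1})^{Dj-b}(p^Av_i)^b\big)
\]
respects the relations, so it defines a map $L_i^{Dj}\to F^{a-C}\otimes B$. The product of these is a map $L^{n,Dj}\otimes B\to F^{n(a-C)}\otimes B$ which sends the unit to a lift of $p^{n(A+1)Dj}$. Applying it to \eqref{eq:witness} gives
\[
\af\big(p^{k+n(A+1)Dj}\big)\geq\af(p^{k+j})+n(a-C).
\]
Divide by $j$ and pass to the limit. We obtain $n(A+1)D\rho\geq\rho+nD\alpha$, that is, $\rho\leq nDp^n\eta$.
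\end{proof}

\begin{prop}\label{prop:p}
If $p^k\in p^{k+1}H_0(B;\bZ)$, then $\rho_{T_m}(p)=\infty$ for all large $m$.
\end{prop}

\begin{proof}
First take $T=H\wedge MU$, so that $\af_T$ is the classical mod $p$ Adams filtration. We have $\rho_T(p)\geq1$, and by Proposition \ref{prop:power}\eqref{it:Einf} there are admissible pairs with $\eta$ arbitrarily small. So $\rho_T(p)=\infty$ by Proposition \ref{prop:gap}.

Hence there are $j$ and $s>2\kappa j$ such that $p^j$ lifts to $\bar H^{\wedge s}\wedge B$. It then lifts to $J^{\wedge s}\wedge B$ for some finite $J\to\bar H$. By Lemma \ref{lem:range}, $\af_{T_m}(p^j)\geq s$ for large $m$, and so $\rho_{T_m}(p)>2\kappa$. Now apply Proposition \ref{prop:gap} a second time, to $T_m$ and the admissible pair $(p,2)$.
\end{proof}

\subsection{The powers of $v_h$}
In \cite{MNN15}, an operation $\theta$ removes one factor of $p$ at a time from a relation $p^kx=0$. We do the same here, and check that each step costs a bounded amount of filtration.

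\begin{lemma}\label{lem:theta}
Let $h\geq1$ and $v=v_h$. Suppose that $\af(v)\geq1$ and that $\rho(v_i)=\infty$ for $i<h$. Then $\af(v^j)>j$ for some $j\geq1$.
\end{lemma}

\begin{proof}
Take $\eta=p$. The pair $(p,\eta)$ is admissible by Proposition \ref{prop:power}\eqref{it:E1}. Put $d=p^h-1$ and $w=1+\eta d$. The elements $c_0,\dots,c_{d-1}$ have $\rho=\infty$. Define $\cR^\bullet$ by giving each of them the rate $w+1$ and giving $v$ the rate $1$. Write $g=g_0+g_1$, where $g_0=\sum_{i<d}c_iz^i$ and $g_1=z^d(v+\cdots)$. Then $g_0$ has weight $\geq w+1$, $g_1$ has weight $\geq w$, and $P(v)$ has weight $\geq p$. Put $C'=w+C+2$. We claim that for integers $k\geq1$, $j\geq0$ and $E\geq2$,
\begin{equation}\label{eq:step}
\af(p^kv^j)\geq j+E\quad\Longrightarrow\quad\af(p^{k-1}v^{j'})\geq j'+E-C'\ \text{ for some }j'\geq1.
\end{equation}

By \eqref{eq:Pint} and the congruence $gP(v)\equiv gv^p\pmod{zg}$, the class $P(p^kv^j)$ is represented by
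\[
f=p^kP(v)^j+\epsilon\,p^{k-1}v^{pj}g,\qquad\text{where }\epsilon=p^{k(p-1)}-1\in\bZ_{(p)}^\times.
\]
By admissibility, $f$ is divisible by $zg$ to precision $\sigma=pj+E-2$. Choose $r>\sigma$ and put
\[
N=dr,\qquad j'=(p+1)j+r,\qquad\Theta'=\sum_{b=0}^{r-1}g_1^{\,r-1-b}(-g_0)^b,\qquad\Theta=v^j\Theta'.
\]
Then $\Theta$ has weight $\geq a=j+(r-1)w$. Modulo $z^{N+1}$, the product $\Theta\cdot zg$ equals $-v^jz(-g_0)^r$, which has weight $\geq a+\sigma$. Lemma \ref{lem:pair} gives
\[
\af([z^N]\Theta f)\geq a+\sigma-\eta N-C-2=j'+E-w-C-4.
\]
On the other hand, $[z^N]\Theta'g=[z^N](g_1^r-(-g_0)^r)=v^r$, because $g_0^r$ has degree less than $N$. So
\[
[z^N]\Theta f=\epsilon\,p^{k-1}v^{j'}+p^kv^j\cdot[z^N]\Theta'P(v)^j .
\]
The last factor lies in $\cR^{pj+r-w}$, so the second summand has $\af\geq j'+E-w-C$. Hence $\af(p^{k-1}v^{j'})\geq j'+E-w-C-4$. After enlarging $C'$ by $2$, this is \eqref{eq:step}. The constant $C'$ does not depend on $k$, $j$ or $E$.

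Since $\rho(p)=\infty$, there is a $k\geq1$ with $\af(p^k)\geq kC'+2$. Start from $j=0$ and apply \eqref{eq:step} $k$ times.
\end{proof}

To pass from $\rho>1$ to $\rho=\infty$ we vary $T$, using the following comparison.

\begin{lemma}\label{lem:compare}
Let $U_1,U_2$ be $E_1$-$MU$-algebras. Suppose that for $i=1,2$ the map $F_{U_i}^n\to MU\to B$ lifts to $F_T^\sigma\otimes B$. If $q\geq0$ and $\af_{U_1\otimes U_2}(x)\geq(q+2)n$, then $\af_T(x)\geq q\sigma$.
\end{lemma}

\begin{proof}
The layers of $Z=F_{U_1}*F_{U_2}$ are $U_1\otimes U_2$-modules, so $x$ lifts to $Z^{(q+2)n}\otimes B$. If $i+l\geq(q+2)n$, then $\lfloor i/n\rfloor+\lfloor l/n\rfloor\geq q$. Using tensor powers of the given lifts, we obtain maps over $B$
\[
Z^{(q+2)n}\otimes B\to\colim_{i+l\geq q}F_{U_1}^{ni}\otimes F_{U_2}^{nl}\otimes B\to\colim_{i+l\geq q}F_T^{\sigma i}\otimes F_T^{\sigma l}\otimes B\to(F_T*F_T)^{q\sigma}\otimes B .
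\]
The last term maps to $F_T^{q\sigma}\otimes B$ over $B$.
\end{proof}

\begin{prop}\label{prop:v}
Let $T=T_m$. If $\rho_T(p)=\infty$, then $\rho_T(v_h)=\infty$ for all $h\leq m$.
\end{prop}

\begin{proof}
Suppose not, and let $h\geq1$ be least such that $\rho=\rho_T(v_h)$ is finite. Note that $\rho\geq1$. Put $v=v_h$, choose an integer $a\geq\rho$, and let
\[
U_1=MU/v,\qquad U_2=MU/(v_0^a,\dots,v_m^a),\qquad U=U_1\otimes U_2 .
\]
As $U$ is $T$-nilpotent, some $F_T^e\to MU$ lifts to $\bar U$. So $\rho_U(v_i)=\infty$ for $i<h$. Lemma \ref{lem:theta}, applied to $U$, gives $j$ with $\af_U(v^j)\geq j+1$.

Each $v_i^a$ acts as zero on $MU/F_T^a$, so the unit of this module extends over $U_2$. Hence $F_{U_2}^n\to MU$ lifts to $F_T^{an}$ for all $n$. The map $F_{U_1}^n\to MU$ is $v^n$, and $\af_T(v^n)\leq\rho n\leq an$. So Lemma \ref{lem:compare} applies with $\sigma=\af_T(v^n)$. Applying it to $x=v^{jl}$ and letting $l\to\infty$ gives $j\rho\geq(j+1)\af_T(v^n)/n$. Letting $n\to\infty$ gives $j\rho\geq(j+1)\rho$, which is absurd.
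\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $m$ be large and $T=T_m$. By Propositions \ref{prop:p} and \ref{prop:v}, there is a $j$ such that
\[
\af(v_i^j)\geq q:=(m+1)j+1\qquad\text{for }0\leq i\leq m .
\]
Since $MU/F^q$ has exponent $\leq q$, each $v_i^j$ acts as zero on $MU/F^q\otimes B$. So the unit of this module extends over $K=MU/(v_0^j,\dots,v_m^j)$. Writing $N$ for the dual of $K$, we obtain a class in $\pi_0(N\otimes MU/F^q\otimes B)$.

The module $N$ is a shift of $K$, which has a filtration with at most $q-1$ layers, each a sum of shifts of $T$. So $N\otimes F^q\to N\otimes F^1$ is null. Therefore the image of our class in $\pi_0(N\otimes T\otimes B)$ lifts to $\pi_0(N\otimes B)$. This lift is a map $e\colon K\to B$ such that $e(1)$ maps to $1$ in $\pi_0(T\otimes B)$. The unit of $H\wedge MU$ extends over $T$, so $e(1)$ has mod $p$ Hurewicz image $1$.
\end{proof}

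\section{The proof of Theorem \ref{thm:MU}}\label{sec:MU}

The sphere is not $MU$-nilpotent, so Lemma \ref{lem:leibniz} does not apply directly. We replace $MU$ by an $E_2$-ring which retains a given primitive class and over which the sphere is nilpotent. We work $p$-locally until the last paragraph of this section.

Fix $n$. Let $J_0$ be the fiber of the map from $S$ to the $2n$-skeleton $MU^{(2n)}$, and put $J=J_0^{\wedge3}$. Let $W$ be the $E_2$-cofiber of $J\to S$, that is, the universal $E_2$-ring with a nullhomotopy of $J\to S\to W$.

\begin{prop}\label{prop:W}
The sphere is $W$-nilpotent.
\end{prop}

\begin{proof}
We use the filtered model \cite{GIKR22} of synthetic spectra \cite{Pst23}. For a connective spectrum $X$, let $\nu X$ be the filtered spectrum
\[
w\longmapsto\Tot\big((MU^{\wedge(\bullet+1)}\wedge X)_{\geq w}\big).
\]
Then $\nu S$ is a filtered $E_\infty$-ring, and we work in its category of modules. Passing to the colimit as $w\to-\infty$ is a symmetric monoidal, colimit-preserving functor to spectra, and it takes $\nu X$ to $X$. A \emph{cell of type $(u,s)$} is the free module on a generator of degree $u$ and weight $u+s$. Types add under tensor product, and suspension adds $(1,-1)$. The functor $\nu$ preserves cofiber sequences that are short exact on $MU_*$. So a finite complex $X$ with cells in even dimensions $2i$ gives a module $\nu X$ with cells of types $(2i,0)$.

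Let $\tilde J_0$ be the fiber of $\nu S\to\nu MU^{(2n)}$. Its cells have types $(2i-1,1)$ with $1\leq i\leq n$. Thus $\tilde J=\tilde J_0^{\otimes3}$ has cells of types $(u,3)$ with $u\leq6n$. Let $\tilde W$ be the $E_2$-cofiber of $\tilde J\to\nu S$. Its colimit is $W$. It has an exhaustive increasing filtration whose associated graded is the free $E_2$-algebra on $\Sigma\tilde J$; see \cite[\S2]{Bur22}. The space of unordered configurations of $l$ points in the plane has the homotopy type of a complex of dimension $l-1$. So, for $l\geq1$, the $l$th layer has cells of types $(u,s)$ with
\[
u\leq(6n+2)l\qquad\text{and}\qquad s\geq2l-(l-1).
\]
Put $D=6n+2$. It follows that the fiber $\tilde I$ of $\nu S\to\tilde W$ has cells of types $(u,s)$ with $s\geq1$ and $u\leq Ds$.

By Theorem \ref{thm:smith} there is a nonzero finite complex $X$ with even cells such that
\[
\Ext^{s,t}_{MU_*MU}(MU_*,MU_*X)=0\qquad\text{for }t<(D+2)s .
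\]
Maps to $\nu X$ from a cell of type $(u,s)$ are computed by the part of the Adams--Novikov spectral sequence of $X$ in stem $u$ and filtration $\geq s$. Hence they vanish when $u<(D+1)s$. The cells of $\tilde I^{\otimes a}\otimes\nu X$ have $s\geq a$ and $u\leq Ds+\dim X$. For large $a$, neither these cells nor their suspensions admit nonzero maps to $\nu X$. So $\tilde I^{\otimes a}\otimes\nu X\to\nu X$ is null. Passing to colimits shows that $X$ is $W$-nilpotent. Since $X$ has nonzero rational homology, the thick subcategory theorem \cite{HS98} shows that $S$ lies in the thick subcategory generated by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MU}]
The kernel is nil by \cite{DHS88}. Let $y\in MU_*(R)$ be primitive. We may assume that it has even degree. Suppose first that $R$ is $p$-local. By Lemma \ref{lem:leibniz}, after replacing $y$ by a $p$-power we may assume that it lifts to $(S/\overline{MU}^{\wedge6})\wedge R$. For a suitable $n$ it then lifts to $(S/J^{\wedge2})\wedge R$.

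Let $y_W\in\pi_*(W\wedge R)$ be the image of this lift under $S/J^{\wedge2}\to S/J\to W$. It is primitive, because $S/J^{\wedge2}$ maps to $S/\bar W^{\wedge2}$. The map $J\to J_0\to\overline{MU}$ gives a ring map $W\to MU$ which carries $y_W$ to $y$. In particular the unit of $W$ has a retraction rationally. By Proposition \ref{prop:W} and Lemma \ref{lem:leibniz}, a $p$-power of $y_W$ comes from $\pi_*R$. Hence so does the same power of $y$.

For general $R$, the class $y$ comes from $\pi_*R$ rationally, since it is primitive. So it comes from $\pi_*R$ after localization at all but finitely many primes. At each remaining prime some power of $y$ does. A common multiple of these exponents works at every prime, and hence integrally.
\end{proof}

\section{Applications}\label{sec:apps}

An $F$-isomorphism induces a homeomorphism on spectra of homogeneous prime ideals. So Theorem \ref{thm:main} computes this space for $\pi_*R$ from homological data. We give two more concrete consequences, and then examine the hypotheses.

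\subsection{The zero line of the Adams spectral sequence}
In \cite{MNN15}, May's conjecture is used to produce Adams differentials hitting classes of positive filtration. Our theorem produces permanent cycles in filtration zero.

\begin{prop}\label{prop:charp}
Let $R$ be an $H_\infty$-ring spectrum in which $p^k=0$. Then the Hurewicz homomorphism from $\pi_*R$ to the ring of primitives in $H_*(R;\bF_p)$ is an $F$-isomorphism. In particular, every class on the zero line of the mod $p$ Adams spectral sequence of $R$ has a power which is a permanent cycle.
\end{prop}

\begin{proof}
The kernel is nil by \cite{MNN15}. Let $y$ be a primitive class of even degree. By the Leibniz rule, $y^{p^k}$ survives to the $(k+1)$st page of the Bockstein spectral sequence. Since $p^k$ annihilates $H_*(R;\bZ)$, this power is the reduction of an integral class. That class is torsion and has zero reduction at every other prime. Now apply Corollary \ref{cor:torsion}.
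\end{proof}

\subsection{Product decompositions}

\begin{prop}\label{prop:idem}
Let $R$ be an $H_\infty$-ring spectrum such that the $p$-adic completion of $H_0(R;\bZ)$ is killed by a power of $p$. Then $R\simeq R_1\times R_2$ as a ring spectrum, where $R_1$ is killed by a power of $p$ and $H_*(R_2;\bF_p)=0$.
\end{prop}

\begin{proof}
We have $p^k=p^{k+1}\omega$ for some $k$ and some $\omega\in H_0(R;\bZ)$. The class $y=1-p\omega$ is killed by $p^k$. Its reduction is $1$ at $p$ and $0$ at all other primes. By Corollary \ref{cor:torsion}, some power of $y$ is the Hurewicz image of an element $x\in\pi_0R$. The classes $y^2-y$ and $py$ are nilpotent, so $x^2-x$ and $px$ are nilpotent by \cite{MNN15}. Hence $x$ is congruent modulo nilpotents to an idempotent $e$. This idempotent is killed by a power of $p$ and has mod $p$ Hurewicz image $1$. Take $R_1=R[e^{-1}]$ and $R_2=R[(1-e)^{-1}]$.
\end{proof}

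\subsection{The limits of Theorem \ref{thm:main}}
Condition \eqref{it:prim} is clearly needed, as $R=H\bF_p$ shows. The next two examples concern condition \eqref{it:int} and the multiplicative hypothesis. In both we write $a=[\mathbb{CP}^1]$ and $b=[\mathbb{CP}^2]$. Their Hurewicz images are $2m_1$ and $3m_2$, where $H_*(MU;\bZ)=\bZ[m_1,m_2,\dots]$.

\begin{example}\label{ex:MU}
Let $R=MU$ and $y=2m_1^2$. The reduction of $y$ is zero at $2$. At an odd prime it is a multiple of the Hurewicz image of $a^2$. So $y$ satisfies \eqref{it:prim}. No power $y^N$ is spherical, since $a^{2N}$ is not divisible by $2^N$ in $MU_*$.
\end{example}

\begin{example}\label{ex:En}
Fix $n$ and $q>n$. Put $w=2b-a^2$ and $R=MU_{(2)}/w^q$. By \cite[Thm.~1.4]{Bur22}, $R$ admits an $E_n$-ring structure under $MU$. Its homotopy is torsion free, because $w$ is not divisible by $2$. The Hurewicz image of $w$ is $2u$, where $u=3m_2-2m_1^2$. So
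\[
H_*(R;\bZ)=\bZ_{(2)}[m_1,m_2,\dots]/(2^qu^q).
\]
The class $y=u^q$ is torsion. Its reduction mod $2$ is the Hurewicz image of $b^q$, which is primitive and not nilpotent. A homotopy class with torsion Hurewicz image is itself torsion, so no power of $y$ is spherical. Thus Corollary \ref{cor:torsion} fails for connective $E_n$-rings, for every finite $n$.
\end{example}

Our arguments give no bound on the exponents in Theorems \ref{thm:main} and \ref{thm:MU}.

\appendix

\section{Finite complexes with vanishing lines of small slope}

Complexes of the following kind go back to J.~Smith, whose construction by idempotents in symmetric group algebras is described in \cite[App.~C]{Rav92}. We include a proof of the precise statement used above.

\begin{thm}\label{thm:smith}
For every $c$ there is a nonzero finite $p$-local spectrum $X$, with cells in even nonnegative dimensions, such that $\Ext^{s,t}_{MU_*MU}(MU_*,MU_*X)=0$ for $t<cs$.
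\end{thm}

\begin{proof}
Let $P_*=BP_*BP/(p,v_1,\dots)=\bF_p[\xi_1,\xi_2,\dots]$, with $|\xi_i|=2(p^i-1)$. This Hopf algebra coacts on the mod $p$ homology of any complex with even cells. Choose $n$ with $2p^n\geq c$. The quotient Hopf algebra
\[
P(n)_*=P_*/(\xi_1^{p^n},\xi_2^{p^{n-1}},\dots,\xi_n^p,\xi_{n+1},\dots)
\]
agrees with $P_*$ in degrees below $c$. Let $V=H_*(\mathbb{CP}^{p^n};\bF_p)$, of dimension $r=p^n+1$. The elements $\xi_1,\dots,\xi_n$ occur as matrix coefficients of the coaction on $V$ or its dual. So $\operatorname{Spec}P(n)_*$ is a closed subgroup scheme of the $n$th Frobenius kernel of $GL(V)$.

Let $\mathrm{St}$ be the Steinberg module of $GL(V)$ with highest weight $\lambda=(p^n-1)\cdot(r-1,\dots,1,0)$. It is injective over the $n$th Frobenius kernel \cite[II.10.2]{Jan03}, and therefore over $P(n)_*$. It is also the indecomposable tilting module of highest weight $\lambda$. Such a module is a summand of $V^{\otimes k}$, with $k=|\lambda|$, whenever the partition $\lambda$ is $p$-regular \cite{Mat00}. That is so here, since the parts of $\lambda$ are distinct.

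The map $\bF_p[\Sigma_k]\to\operatorname{End}_{GL(V)}(V^{\otimes k})$ is surjective \cite{DP76}, so the projection onto this summand lifts to an idempotent of $\bF_p[\Sigma_k]$. It lifts further to $\bZ_{(p)}[\Sigma_k]$, because $\bQ$ is a splitting field for $\Sigma_k$ \cite[\S30]{CR81}. Let $X$ be the corresponding summand of the $p$-localization of $(\Sigma^\infty_+\mathbb{CP}^{p^n})^{\wedge k}$. Then $H_*(X;\bF_p)\cong\mathrm{St}$.

Let $N$ be a $P_*$-comodule which is concentrated in degrees $\geq b$ and injective over $P(n)_*$. It embeds in the injective $P_*$-comodule
\[
P_*\,\square_{P(n)_*}N\cong(P_*\,\square_{P(n)_*}\bF_p)\otimes N .
\]
The cokernel is again injective over $P(n)_*$, being a tensor product with $N$, and it is concentrated in degrees $\geq b+c$. Iterating shows that $\Ext_{P_*}^{s,t}(\bF_p,N)=0$ for $t<cs+b$.

Apply this with $b=0$ to the associated graded of $BP_*X$ for the $(p,v_1,\dots)$-adic filtration. That comodule is a tensor product with $H_*(X;\bF_p)$, so it is injective over $P(n)_*$. The algebraic Novikov spectral sequence \cite[\S4.4]{Rav86} then gives the theorem, as the groups in question are finitely generated over $\bZ_{(p)}$.
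\end{proof}

\end{document}
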